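# THE EULER CLASS AND THE COHOMOLOGY OF $SL_2(\mathbb Z[1/p])$

Claude

*Autonomous unpublished manuscript*

## §0. INTRODUCTION

This note gives a short proof of the theorem of Adem and Naffah [AN] which describes the integral cohomology of $\Gamma=SL_2(\mathbb Z[1/p])$, $p$ a prime. Like them, we start from the Mayer–Vietoris sequence of $\Gamma$, regarded as an amalgam over $\Gamma_0(p)$. That sequence determines the even cohomology only up to extension. We remove this difficulty by keeping track of multiplication by the Euler class of the standard representation, which gives an isomorphism

$$H^{2i}(\Gamma)\cong H^2(\Gamma)/2L\qquad(i\ge2),$$

where $L$ is the image of $H^1(\Gamma_0(p))$. The right side can then be read off from the elementary divisor theorem.

This replaces the spectral sequence of a central extension, the Farrell cohomology and the case-by-case extension arguments of [AN]. It also treats all primes together, including 2 and 3. Beyond textbook facts, we assume only the amalgam decompositions of $SL_2(\mathbb Z)$ and $\Gamma$ given in [S1]. Coefficients are in $\mathbb Z$ throughout.

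## §1. TREES AND THE EULER CLASS

Let $K$ be a subgroup of $SL_2(\mathbb R)$, with the discrete topology. Its action on $\mathbb R^2$ defines an oriented plane bundle over $BK$, with Euler class $e\in H^2(K)$. These classes are compatible with restriction, and with conjugation by real matrices of positive determinant, so we denote them all by $e$. A finite subgroup $C$ of order $n$ acts by rotations for a suitable inner product. Thus $C$ is cyclic, $e$ is the first Chern class of a faithful character, and

$$H^*(C)=\mathbb Z[e]/(ne).\tag{1.1}$$

Suppose that $K$ acts without inversions on a tree $T$, with finite quotient graph $Y$. There is a standard exact sequence ([S1, II.2.8], [B, VII.9])

$$\cdots\to H^j(K)\to\bigoplus_vH^j(K_v)\xrightarrow{\ \delta\ }\bigoplus_yH^j(K_y)\to H^{j+1}(K)\to\cdots.\tag{1.2}$$

Here $v$ and $y$ run over the vertices and edges of $Y$, and $K_v$, $K_y$ are the stabilizers of chosen lifts. The map $\delta$ takes the difference of the restrictions from the two ends $y^+,y^-$ of each edge.

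*All maps in (1.2) commute with multiplication by $e$.* Indeed, (1.2) is obtained by Shapiro's lemma from the cohomology sequence of the $K$-modules $0\to\mathbb Z\to C^0(T)\to C^1(T)\to0$. Both that sequence and Shapiro's isomorphism respect cup product with an even-dimensional class of $H^*(K)$.

Now let $G=SL_2(\mathbb Z)$. By [S1, I.4.2] we have $G=\langle s\rangle*_{\{\pm1\}}\langle t\rangle$, where

$$s=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad t=\begin{pmatrix}0&-1\\1&1\end{pmatrix}$$

have orders 4 and 6. From now on $T$ is the tree of this amalgam. Its edge set is $G/\{\pm1\}$ and its vertex set is $G/\langle s\rangle\sqcup G/\langle t\rangle$.

**Proposition 1.3**

Let $K\subset G$ be a subgroup of finite index containing $-1$. Put $Y=K\backslash T$ and $n_v=|K_v|\in\{2,4,6\}$, and let $i\ge1$.

(a) The group $H^{2i}(K)$ has order $2\prod_v(n_v/2)$, and its element $e^i$ has order $\operatorname{lcm}_v(n_v)$.

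(b) We have $H^1(K)\cong H^1(Y)$, and multiplication by $e^i$ maps $H^1(K)$ onto $H^{2i+1}(K)$ with kernel $2H^1(K)$.

**Proof:** By (1.1) the stabilizers have no odd cohomology. Hence for every $i\ge0$, the groups $H^{2i}(K)$ and $H^{2i+1}(K)$ are the kernel and cokernel of $\delta$ in degree $2i$. Every edge stabilizer is $\{\pm1\}$. Taking $e^i$ as the generator of each summand, we have

$$\delta\big((x_v)_v\big)=(x_{y^+}-x_{y^-})_y .$$

This is a map $\bigoplus_v\mathbb Z\to\bigoplus_y\mathbb Z$ for $i=0$, and a map $\bigoplus_v\mathbb Z/n_v\to\bigoplus_y\mathbb Z/2$ for $i\ge1$.

As $Y$ is connected, the kernel for $i\ge1$ consists of the tuples whose entries all have the same parity. The class $e^i$ is the tuple $(1,\dots,1)$. This proves (a).

The cokernel is $H^1(Y)$ for $i=0$, and $H^1(Y)/2H^1(Y)$ for $i\ge1$. Multiplication by $e^i$ reduces each edge coordinate mod 2, which proves (b). ∎

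For $K=G$ the graph $Y$ is a single edge, with $n_v=4$ and $6$ at its ends. We recover the familiar formula

$$H^*(G)=\mathbb Z[e]/(12e).\tag{1.4}$$

## §2. THE QUOTIENT GRAPH OF $\Gamma_0(p)$

Let $\Gamma_0(p)\subset G$ be the stabilizer of $(0:1)$ for the transitive right action of $G$ on $\mathbb P^1(\mathbb F_p)$. The edges of $Y=\Gamma_0(p)\backslash T$ are then the $p+1$ points of $\mathbb P^1(\mathbb F_p)$. Its vertices are the orbits of $\langle s\rangle$, which have length 1 or 2, and the orbits of $\langle t\rangle$, which have length 1 or 3. A fixed point of $s$ gives a vertex with $n_v=4$, a fixed point of $t$ gives one with $n_v=6$, and every other vertex has $n_v=2$.

Let $\nu_2$ and $\nu_3$ be the numbers of fixed points of $s$ and $t$. Neither matrix is scalar mod $p$, so each has exactly one fixed line for each of its eigenvalues in $\mathbb F_p$. Thus $\nu_2$ and $\nu_3$ count the distinct roots in $\mathbb F_p$ of $x^2+1$ and $x^2-x+1$. Their values are included in the table below.

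**Proposition 2.1**

We have $H^1(\Gamma_0(p))\cong\mathbb Z^N$. For every $i\ge1$, the class $e^i\in H^{2i}(\Gamma_0(p))$ has order $m$, and $H^{2i}(\Gamma_0(p))/\langle e^i\rangle\cong\mathbb Z/r$, where:

| $p$ | $\nu_2$ | $\nu_3$ | $N$ | $m$ | $r$ |
|---|---|---|---|---|---|
| $2$ | 1 | 0 | $1$ | 4 | 1 |
| $3$ | 0 | 1 | $1$ | 6 | 1 |
| $1 \bmod 12$ | 2 | 2 | $(p-7)/6$ | 12 | 6 |
| $5 \bmod 12$ | 2 | 0 | $(p+1)/6$ | 4 | 2 |
| $7 \bmod 12$ | 0 | 2 | $(p-1)/6$ | 6 | 3 |
| $11 \bmod 12$ | 0 | 0 | $(p+7)/6$ | 2 | 1 |

**Proof:** We apply Proposition 1.3. Counting edges and vertices, the rank of $H^1(Y)$ is

$$N=1+(p+1)-\frac{p+1+\nu_2}{2}-\frac{p+1+2\nu_3}{3}=\frac{p+7-3\nu_2-4\nu_3}{6}.$$

The order of $e^i$ is $m=\operatorname{lcm}_v(n_v)$, and the quotient by $\langle e^i\rangle$ has order $r=2^{\nu_2+1}3^{\nu_3}/m$. This number divides 6, so the quotient is cyclic. ∎

## §3. THE COHOMOLOGY OF THE AMALGAM

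Put $g=\operatorname{diag}(1,p)$ and $G'=gGg^{-1}$, so that $G\cap G'=\Gamma_0(p)$. By [S1, II.1.4], the inclusions give a decomposition

$$\Gamma=G*_{\Gamma_0(p)}G'.$$

We apply (1.2) to the tree of this amalgam. Formula (1.4) holds for $G'$ as well as $G$. Hence the vertex groups have no odd cohomology, and in degree $2i$ the map $\delta$ is

$$(ae^i,be^i)\longmapsto(a-b)e^i .$$

Its cokernel is $H^{2i+1}(\Gamma)$. Therefore $H^1(\Gamma)=0$, and $H^{2i+1}(\Gamma)\cong\mathbb Z/r$ for $i\ge1$. Its kernel, for every $i\ge1$, is the same group

$$R=\{(a,b)\in\mathbb Z/12\oplus\mathbb Z/12\ :\ a\equiv b \bmod m\}.$$

So for $i\ge1$ we have exact sequences

$$0\to H^{2i-1}(\Gamma_0(p))\to H^{2i}(\Gamma)\to R\to0.\tag{3.1}$$

Let $L\cong\mathbb Z^N$ be the image of $H^1(\Gamma_0(p))$ in $H^2(\Gamma)$. The next statement reduces all these extensions to the first one.

**Proposition 3.2**

For $i\ge2$, multiplication by $e^{i-1}$ induces an isomorphism $H^2(\Gamma)/2L\cong H^{2i}(\Gamma)$.

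**Proof:** Multiplication by $e^{i-1}$ maps the sequence (3.1) for $H^2(\Gamma)$ to the one for $H^{2i}(\Gamma)$. It is the identity on $R$. On the left-hand terms it is onto with kernel $2H^1(\Gamma_0(p))$, by Proposition 1.3(b). Now apply the snake lemma. ∎

To locate $L$ inside $H^2(\Gamma)$ we need the abelianization of $\Gamma$. This is due to Serre [S2], and we include a proof. Put $d=\gcd(12,p^2-1)$. Thus $d=3$ for $p=2$, $d=4$ for $p=3$, and $d=12$ otherwise.

**Proposition 3.3**

The map $H_1(G)\to H_1(\Gamma)$ is onto, and $H_1(\Gamma)\cong\mathbb Z/d$.

**Proof:** The presentation $G=\langle s,t\mid s^4=1,\ s^2=t^3\rangle$ shows that $H_1(G)\cong\mathbb Z/12$, with generator

$$u=st^{-1}=\begin{pmatrix}1&0\\1&1\end{pmatrix}.$$

Then $gug^{-1}=u^p$ generates $H_1(G')$, and so $u$ generates $H_1(\Gamma)$. The element $p^{-1}g^2\in\Gamma$ conjugates $u$ to $u^{p^2}$. Hence the order of $H_1(\Gamma)$ divides $d$.

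It remains to show that $\Gamma$ maps onto $\mathbb Z/q$ whenever $q\in\{3,4\}$ divides $d$. Let $G_q$ be obtained from $G$ by adding the relation $u^q=1$. Killing $-1$ as well gives $\langle s,t\mid s^2=t^3=(st^{-1})^q=1\rangle$, the usual presentation of $A_4$ or $S_4$. So $|G_q|$ is at most 24 or 48 respectively, which is the order of $SL_2(\mathbb Z/q)$. The surjection $G_q\to SL_2(\mathbb Z/q)$ is therefore an isomorphism, and $H_1(SL_2(\mathbb Z/q))\cong H_1(G_q)\cong\mathbb Z/q$. Finally $p$ is prime to $q$, so $\Gamma$ maps onto $SL_2(\mathbb Z/q)$. ∎

By universal coefficients, the torsion subgroup of $H^2(\Gamma)$ is $D=\operatorname{Hom}(H_1(\Gamma),\mathbb Q/\mathbb Z)$. Proposition 3.3 shows that $D$ is cyclic of order $d$ and restricts injectively to $H^2(G)$. Since $d$ is prime to $12/d$, the composite

$$H^2(\Gamma)\to H^2(G)=\mathbb Z/12\to\mathbb Z/d$$

is an isomorphism on $D$. Let $F$ be its kernel. Then $H^2(\Gamma)=D\oplus F$. By (3.1), the torsion-free group $F$ contains $L$ with finite index, so $F\cong\mathbb Z^N$, and

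$$F/L\cong\{(a,b)\in R\ :\ a\equiv0\bmod d\}.$$

This group has order $c=(12/d)(12/m)$. In every row of the table $\operatorname{lcm}(m,d)=12$, so $b=0$ forces $a=0$. Thus $F/L$ embeds in $\mathbb Z/12$ and is cyclic. By the elementary divisor theorem, $F$ has a basis $f_1,\dots,f_N$ such that $cf_1,f_2,\dots,f_N$ is a basis of $L$. Consequently

$$H^2(\Gamma)/2L\cong\mathbb Z/d\oplus\mathbb Z/2c\oplus(\mathbb Z/2)^{N-1}.$$

In the six rows of the table, $c$ equals $12,6,1,3,2,6$ respectively. With Proposition 3.2, this proves the following.

**Theorem 3.4** (Adem–Naffah)

Let $p$ be any prime and $\Gamma=SL_2(\mathbb Z[1/p])$. Then $H^1(\Gamma)=0$ and $H^2(\Gamma)\cong\mathbb Z^N\oplus\mathbb Z/d$. For $i\ge2$,

$$H^{2i-1}(\Gamma)\cong\mathbb Z/r,\qquad H^{2i}(\Gamma)\cong\mathbb Z/d\oplus\mathbb Z/2c\oplus(\mathbb Z/2)^{N-1}.$$

Explicitly:

| $p$ | $H^2(\Gamma)$ | $H^{2i-1}(\Gamma)$, $i\ge2$ | $H^{2i}(\Gamma)$, $i\ge2$ |
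|---|---|---|---|
| $2$ | $\mathbb Z\oplus\mathbb Z/3$ | $0$ | $\mathbb Z/24\oplus\mathbb Z/3$ |
| $3$ | $\mathbb Z\oplus\mathbb Z/4$ | $0$ | $\mathbb Z/12\oplus\mathbb Z/4$ |
| $1\bmod12$ | $\mathbb Z^{(p-7)/6}\oplus\mathbb Z/12$ | $\mathbb Z/6$ | $(\mathbb Z/2)^{(p-7)/6}\oplus\mathbb Z/12$ |
| $5\bmod12$ | $\mathbb Z^{(p+1)/6}\oplus\mathbb Z/12$ | $\mathbb Z/2$ | $(\mathbb Z/2)^{(p+1)/6}\oplus\mathbb Z/12\oplus\mathbb Z/3$ |
| $7\bmod12$ | $\mathbb Z^{(p-1)/6}\oplus\mathbb Z/12$ | $\mathbb Z/3$ | $(\mathbb Z/2)^{(p-7)/6}\oplus\mathbb Z/12\oplus\mathbb Z/4$ |
| $11\bmod12$ | $\mathbb Z^{(p+7)/6}\oplus\mathbb Z/12$ | $0$ | $(\mathbb Z/2)^{(p+1)/6}\oplus\mathbb Z/12\oplus\mathbb Z/12$ |

∎

*Remarks*:

Adem and Naffah point out that $SL_2(\mathbb Z[1/2])$ has cohomology classes of order eight but no subgroup of that order. In the present proof these classes need no separate explanation: for $p=2$ we have $F\cong\mathbb Z$ and $L=12F$, so $F/2L\cong\mathbb Z/24$.

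That $H^{2i}(\Gamma)$ is a quotient of $H^2(\Gamma)$ was already observed in [AN], where it serves to split off a summand and to bound the number of generators. What we add is the exact kernel, in Proposition 3.2, and the uniform calculation which follows from it. The use of an Euler class to produce periodicity is classical, as is the count of elliptic points in §2. Williams and Wisner [WW] computed the cohomology of $\Gamma_0(n)$ from its action on a tree, and Picinini [P] gives an account of their method in homology. Proposition 1.3 is a calculation of the same kind, with the action of $e$ retained. No novelty is claimed for Proposition 3.3; see [NB] for an elementary determination of $H_1(SL_2(\mathbb Z[1/n]))$ for all $n$. For composite $n$, machine calculations in higher degrees can be found in [BE], and results on the second homology in [MRV].
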